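\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ot}{\Omega_T}
\newcommand{\po}{\partial\Omega}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ioT}{\int_{\Omega_T}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\sg}{^{(\gamma)}}
\newcommand{\sinf}{^{(\infty)}}

\title[A short proof for a tissue growth model with autophagy]
{A short proof of existence and of the incompressible limit for a tissue growth model with autophagy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Autophagy; cross-diffusion; incompressible limit; compactness of gradients}

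\begin{document}

\begin{abstract}
We give a short proof of the theorems of Liu and Xu on the existence of weak solutions to a tissue growth model with autophagy and on their Hele-Shaw limit. Both follow from one compactness lemma for the equations $\pt\rho_k-\Delta\beta_k(\rho_k)=f_k$. The lemma uses only the monotonicity of each $\beta_k$, and needs neither a limiting pressure law nor a limiting energy. The original limit theorem is false as printed, as we show by examples, and we prove it in corrected form. Our condition on the initial density is weaker than the one on which the original argument actually relies.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\mathbb{R}^N$ with outer normal $\mathbf n$, and put $\ot=\Omega\times(0,T)$, $\Sigma_T=\po\times(0,T)$. This paper concerns the problem
\begin{align}
\pt n_1-\mdiv(n_1\nabla p)&=G(d)n_1-K_1(d)n_1+K_2(d)n_2\equiv R_1&&\text{in }\ot,\label{e1}\\
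\pt n_2-\mdiv(n_2\nabla p)&=(G(d)-D)n_2+K_1(d)n_1-K_2(d)n_2\equiv R_2&&\text{in }\ot,\label{e2}\\
b\pt d-\Delta d&=-\psi(d)n+an_2\equiv F&&\text{in }\ot,\label{e3}\\
n_1\nabla p\cdot\mathbf n&=n_2\nabla p\cdot\mathbf n=0,\qquad d=d_b&&\text{on }\Sigma_T,\label{e4}\\
(n_1,n_2,d)|_{t=0}&=(n_{01},n_{02},d_0)&&\text{on }\Omega,\label{e5}
\end{align}
in which $n=n_1+n_2$, $p=n^\gamma$ and $\gamma\ge1$. The model is due to Dou, Liu and Zhou \cite{DLZ}. Normal cells, of density $n_1$, and autophagic cells, of density $n_2$, move down the gradient of a common pressure and turn into each other at the rates $K_1,K_2$. Both feed on a nutrient $d$. Autophagic cells release nutrient at the rate $a$, at the price of an additional death rate $D$.

Write $v=n^{\gamma+1}$, $\kappa=\frac{\gamma}{\gamma+1}$ and $\eta_i=n_i/n$, with $(\eta_1,\eta_2)=(1,0)$ where $n=0$. Then
\begin{equation}\label{tot}
n_i\nabla p=\kappa\eta_i\nabla v,\qquad \pt n-\kappa\Delta v=R\equiv G(d)n-Dn_2 .
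\end{equation}
Only weak compactness is available for the fractions $\eta_i$. The main task, both in constructing solutions and in letting $\gamma\to\infty$, is therefore to prove that $\nabla v$ converges strongly.

For the porous medium equation the limit $\gamma\to\infty$ was studied in \cite{CF,BBH}, and for tissue growth it goes back to \cite{PQV}. In \cite{GPS,BPPS,DP} the compactness of the pressure gradient comes from estimates of Aronson--B\'enilan type. Price and Xu \cite{PX} replaced these by an energy argument for $v$. Liu and Xu \cite{LX} developed that argument into an existence theorem and a limit theorem for \eqref{e1}--\eqref{e5}, allowing $n_0=n_{01}+n_{02}$ to exceed $1$. Their proofs use an entropy estimate for each species, a level set estimate, estimates for time derivatives of powers of $n$, and a Lipschitz bound for $d$.

The method has since been streamlined for related models, under hypotheses that force the limiting initial density to be at most $1$. David \cite{Da} and He, Li and Perthame \cite{HLP} identify the Hele-Shaw relation, deduce that $\langle\pt n,v\rangle=0$ in the limit, and then obtain strong convergence. Jacobs \cite{J} treats existence and the stiff limit together. He identifies the limits of the energy and of its dual by convex analysis and compensated compactness, and compares the energy identities before and after the limit. In each of these works the nonlinear limit problem and its energy balance have to be found first.

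Our purpose is to show that this step can be left out. If $u=\beta(\rho)$ with $\beta$ nondecreasing, then
\begin{equation}\label{key}
\int_s^t\langle\pt\rho,u\rangle\,dr\ \ge\ \langle\rho(t)-\rho(s),u(s)\rangle\qquad(s<t).
\end{equation}
The function $\beta$ does not appear in this inequality. Its left side contains $-\int|\nabla u|^2$, and its right side is a product of a strongly and a weakly convergent factor. Averaging in $s$ gives strong convergence of $\nabla u$ in a few lines (Lemma \ref{grad}), for both limits at once. The uniform bound for $v$ follows from the Poincar\'e inequality and the balance of mass, and the complementarity condition from the vanishing of a derivative at a maximum. None of the four estimates of \cite{LX} listed above is needed for this.

We write $V=W^{1,2}(\Omega)$ and $V_0=W^{1,2}_0(\Omega)$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\bar w$ is the mean of $w$ over $\Omega$. For $J\in L^2(\Omega)^N$ we set $\langle\mdiv J,\xi\rangle=-\io J\cdot\nabla\xi\,dx$, so that an equation in $V^*$ includes the no-flux condition. Elements of $H^1(s,T;V^*)$ or $H^1(s,T;V_0^*)$ are identified with their representatives that are continuous in time. Constant bounds that hold a.e.\ then hold at every time.

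\begin{defn}\label{defs}
A weak solution of \eqref{e1}--\eqref{e5} is a triple $(n_1,n_2,d)$ such that:
\begin{enumerate}
\item[\textup{(D1)}] $n_1,n_2,d$ are nonnegative and bounded, $n^{\frac{\gamma+1}{2}},d\in L^2(0,T;V)$, $\pt n_i\in L^2(0,T;V^*)$, and $\pt d\in L^2(0,T;V_0^*)$;
\item[\textup{(D2)}] \eqref{e1} and \eqref{e2} hold in $L^2(0,T;V^*)$, \eqref{e3} holds in $L^2(0,T;V_0^*)$, and \eqref{e5} holds;
\item[\textup{(D3)}] $d-d_b\in L^2(0,T;V_0)$.
\end{enumerate}
\end{defn}

Integration by parts in time turns (D2), and likewise the limit equations below, into the integral identities of \cite{LX}.

\begin{thm}\label{ex}
Suppose that:
\begin{enumerate}
\item[\textup{(H1)}] $G,K_1,K_2,\psi$ are continuous;
\item[\textup{(H2)}] $K_1,K_2\ge0$, $\psi$ is nondecreasing, $\psi(0)=0$, and $\psi(d_*)=a$ for some $d_*>0$;
\item[\textup{(H3)}] $a,b,D$ are positive constants;
\item[\textup{(H4)}] $n_{01},n_{02},d_0\in L^\infty(\Omega)$ and $d_b\in L^2(0,T;V)\cap L^\infty(\ot)$ are nonnegative, and the heat equation $b\pt h=\Delta h$ has a solution $h\in d_b+L^2(0,T;V_0)$ with $h(0)=d_0$.
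\end{enumerate}
Then \eqref{e1}--\eqref{e5} has a weak solution for every $\gamma\ge1$.
\end{thm}

Put
\[
L=\max\{\|d_b\|_{\infty,\Sigma_T},\|d_0\|_\infty,d_*\},\qquad G_0=\max_{[0,L]}G,\qquad g=\max\{G_0,0\}.
\]

\begin{thm}\label{lim}
Assume \textup{(H1)--(H4)}. Let $(n_1\sg,n_2\sg,d\sg)$ be any weak solutions with initial values $(n_{01}+\theta_\gamma,n_{02},d_0)$, where the constants $\theta_\gamma\in[0,1]$ tend to $0$ as $\gamma\to\infty$.

\textup{(i)} If
\begin{equation}\label{mass}
e^{gT}\bar n_0<1,
\end{equation}
then, for all large $\gamma$ and with $c$ independent of $\gamma$,
\begin{equation}\label{est}
\ioT t\left((v\sg)^2+|\nabla v\sg|^2\right)dxdt\le c .
\end{equation}

\textup{(ii)} Suppose that \eqref{mass} holds, or merely that along some sequence $\gamma\to\infty$ the functions $v\sg$ are bounded in $L^2(\tau,T;V)$ for each $\tau\in(0,T)$. Then along a subsequence, for each $\tau\in(0,T)$ and $i=1,2$,
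\begin{align}
n_i\sg&\to n_i\sinf&&\text{weak$^*$ in $L^\infty(\ot)$ and strongly in $C([\tau,T];V^*)$},\label{c1}\\
v\sg&\to v\sinf&&\text{weakly in $L^2(\tau,T;V)$},\label{c2}\\
\nabla v\sg&\to\nabla v\sinf&&\text{strongly in $L^2(\Omega\times(\tau,T))^N$},\label{c3}\\
\eta_i\sg&\to\eta_i\sinf&&\text{weak$^*$ in $L^\infty(\ot)$},\label{c4}\\
d\sg&\to d\sinf&&\text{strongly in $L^2(\ot)$}.\label{c5}
\end{align}
Let $n\sinf,R_i\sinf,R\sinf,F\sinf$ be formed from $(n_1\sinf,n_2\sinf,d\sinf)$. Then $\eta_1\sinf+\eta_2\sinf=1$, the equations
\begin{equation}\label{leq}
\pt n_i\sinf-\mdiv\left(\eta_i\sinf\nabla v\sinf\right)=R_i\sinf,\qquad \pt n\sinf-\Delta v\sinf=R\sinf
\end{equation}
hold in $L^2(\tau,T;V^*)$, and $d\sinf$ solves \eqref{e3} with right side $F\sinf$ and data $d_b,d_0$. Furthermore,
\begin{gather}
0\le n\sinf\le1,\qquad v\sinf\ge0,\qquad (1-n\sinf)v\sinf=0\quad\text{a.e.\ in }\ot,\label{graph}\\
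v\sinf\left(\Delta v\sinf+R\sinf\right)=0\quad\text{in }\mathcal D'(\ot),\label{com}
\end{gather}
where $v\Delta v$ stands for $\mdiv(v\nabla v)-|\nabla v|^2$.

\textup{(iii)} If in addition $\po$ is $C^{1,1}$, then $d\sg-d\sinf\to0$ strongly in $L^\infty(0,T;W^{1,\infty}(\Omega))$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{LX}, where the proof takes $\theta_\gamma=1/\gamma$. (We use the numbering of the arXiv version.) The assumptions made there that $n_{0i}\in V$ and that $G'$ is bounded have been dropped. In three respects, however, the statements of \cite{LX} have to be corrected.

\smallskip
\emph{The initial density.} In place of \eqref{mass}, hypothesis (H7) of \cite{LX} asks that
\[
|\{n_0\ge\sigma\}|\le\frac{|\Omega|}{e^{G_0T}\|n_0\|_\infty}\qquad\text{for some }\sigma\in(0,e^{-G_0T}).
\]
This is not sufficient. Take $\Omega=(0,1)$, $G=K_1=K_2=0$, $\psi(s)=s$, $n_{02}=d_0=d_b=0$, and $n_{01}=\max\{\frac34,4-13x\}$. All hypotheses of \cite{LX} hold, with $\sigma=\frac45$. Integrating the equations over $\Omega$ shows that $n_2\sg=0$ and that $n\sg$ has mean $\frac{37}{32}+\theta_\gamma$ at all times. Hence no limit satisfies $n\sinf\le1$.

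In the proof of \cite[Lemma 3.2]{LX}, (H7) serves only to derive
\begin{equation}\label{used}
e^{G_0t}(\|n_0\|_\infty-\sigma)\,|\{n_0\ge\sigma\}|<(1-\sigma e^{G_0t})|\Omega|\qquad(0\le t\le T),
\end{equation}
by a step that requires $e^{G_0t}\|n_0\|_\infty<1$. So \eqref{used} is the hypothesis really used there. It implies \eqref{mass}, because $\io n_0\,dx\le\sigma|\Omega|+(\|n_0\|_\infty-\sigma)|\{n_0\ge\sigma\}|$. The constant $1$ in \eqref{mass} is sharp: if $G\equiv g$ and $K_1=n_{02}=0$, the limit has mean $e^{gt}\bar n_0$. Finally, the alternative hypothesis in (ii) is a consequence of \eqref{c2}. Thus (ii) applies in every case in which the conclusion of \cite[Theorem 1.3]{LX} is true.

\smallskip
\emph{The gradient of the nutrient.} In \cite{LX} it is asserted that $d\sg\to d\sinf$ weak$^*$ in $L^\infty(0,T;W^{1,\infty}(\Omega))$ when $\po$ is $C^{1,1}$, $d_0\in W^{1,\infty}(\Omega)$, and $d_b\in W^{1,s}(\ot)$ with $s>N+2$. For the difference $d\sg-d\sinf$, part (iii) gives more. The functions themselves need not belong to that space. For $d_b=0$ and $d_0=1$, a bounded gradient would give $d\le c\operatorname{dist}(\cdot,\po)$ up to $t=0$, which is false. Our proof shows that they belong to it exactly when $h$ does, and then (iii) gives the assertion of \cite{LX} literally.

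\smallskip
\emph{The data in \textup{(H4)}.} The signs of the data and the existence of $h$ are used tacitly in \cite{LX}. They cost no generality, since they follow from the existence of a weak solution (for $h$, see \eqref{rep}). The function $h$ exists whenever $d_b\in W^{1,2}(\ot)$, and so under the hypotheses of \cite[Theorem 1.3]{LX}. Also, \cite{LX} places $\pt d$ in $L^2(0,T;V^*)$, although \eqref{e3} is tested only against $V_0$. We shall see that $\pt(d-h)\in L^2(\ot)$, so $d$ has this additional property exactly when $h$ does.

\smallskip
In Section 2 we prove the compactness lemma and Theorem \ref{ex}. In Section 3 the same lemma yields Theorem \ref{lim}.

\section{Construction of a weak solution and proof of Theorem \ref{ex}}

We use the following linear theory \cite[Chapter III]{LSU}. Let $X$ be $V$ or $V_0$, and let $A$ be a measurable function lying between two positive constants. For $f\in L^2(0,T;X^*)$ and $w(0)\in L^2(\Omega)$, the equation $\pt w-\mdiv(A\nabla w)=f$ has a unique solution in $L^2(0,T;X)\cap H^1(0,T;X^*)$, with norm controlled by the data and the two constants. This space is compactly embedded in $L^2(\ot)$ by the Aubin--Lions lemma \cite{S}.

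Let $Sf$ be the solution of $b\pt z-\Delta z=f$ with zero initial and boundary values. The operator $S$ is bounded from $L^2(\ot)$ to $W^{1,2}(\ot)$, as one sees by expanding in Dirichlet eigenfunctions, and so it is compact on $L^2(\ot)$. Equation \eqref{e3} with its data is equivalent to
\begin{equation}\label{rep}
d=h+SF .
\end{equation}

The first lemma is one half of a classical chain rule; see \cite[Lemma 1.5]{AL}. It justifies all the nonlinear test functions below. When $w$ is bounded, a locally Lipschitz $\beta$ will do.

\begin{lem}\label{chain}
Let $X$ be $V$ or $V_0$, and let $w\in L^2(\Omega\times(s,T))\cap H^1(s,T;X^*)$ with $w(s)\in L^2(\Omega)$. Let $\beta$ be nondecreasing and Lipschitz, with $\beta(w)\in L^2(s,T;X)$, and put $B(y)=\int_0^y\beta$. Then
\[
\io B(w(t))\,dx-\io B(w(s))\,dx\le\int_s^t\langle\pt w,\beta(w)\rangle\,dr\qquad\text{for a.e.\ }t\in(s,T).
\]
\end{lem}

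\begin{proof}
Set $w(r)=w(s)$ for $r<s$, and $E(r)=\io B(w(r))\,dx$. Since $B$ is convex,
\[
\frac1\delta\int_{t-\delta}^tE\,dr-E(s)=\int_s^t\frac{E(r)-E(r-\delta)}{\delta}\,dr\le\int_s^t\Big\langle\frac{w(r)-w(r-\delta)}{\delta},\beta(w(r))\Big\rangle dr .
\]
The difference quotients of $w$ tend to $\pt w$ in $L^2(s,T;X^*)$ as $\delta\downarrow0$. The claim follows at every Lebesgue point of $E$.
\end{proof}

The next lemma is the main point of the paper. No convergence of the $\beta_k$ is assumed.

\begin{lem}\label{grad}
Let $I=(\tau,T)$, $\rho_k\in L^\infty(\Omega\times I)$ and $u_k=\beta_k(\rho_k)$, where each $\beta_k$ is nondecreasing and locally Lipschitz. Suppose that $\pt\rho_k-\Delta u_k=f_k$ in $L^2(I;V^*)$ and that
\[
\rho_k\to\rho\ \text{ in }C(\bar I;V^*),\qquad f_k\to f\ \text{ in }L^2(I;V^*),\qquad u_k\wk u\ \text{ in }L^2(I;V).
\]
Then $\nabla u_k\to\nabla u$ strongly in $L^2(\Omega\times(\tau',T))^N$ for every $\tau'\in I$.
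\end{lem}

\begin{proof}
By Lemma \ref{chain} and the convexity inequality $B(y)-B(z)\ge\beta(z)(y-z)$, the pair $(\rho_k,u_k)$ satisfies \eqref{key} for a.e.\ $s$ and a.e.\ $t>s$. By continuity it does so for all $t\in(s,T]$. Extend $\rho_k$ and $\rho$ beyond $T$ by their values at $T$. Take $t=\min\{s+\delta,T\}$ in \eqref{key}, integrate over $s\in I$, and divide by $\delta$. Fubini's theorem gives
\[
\int_I\omega_\delta\left(\langle f_k,u_k\rangle-\|\nabla u_k\|^2\right)dt=\int_I\omega_\delta\langle\pt\rho_k,u_k\rangle\,dt\ge\int_I\langle\partial^\delta\rho_k,u_k\rangle\,dt,
\]
where $\omega_\delta(t)=\min\{1,(t-\tau)/\delta\}$ and $\partial^\delta\rho(t)=(\rho(t+\delta)-\rho(t))/\delta$. For fixed $\delta$, both $f_k$ and $\partial^\delta\rho_k$ converge strongly in $L^2(I;V^*)$. Hence
\begin{align*}
\limsup_{k\to\infty}\int_I\omega_\delta\|\nabla(u_k-u)\|^2dt
&=\limsup_{k\to\infty}\int_I\omega_\delta\left(\|\nabla u_k\|^2-\|\nabla u\|^2\right)dt\\
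&\le\int_I\big\langle\omega_\delta(f+\Delta u)-\partial^\delta\rho,\,u\big\rangle\,dt .
\end{align*}
By linearity $f+\Delta u=\pt\rho$, so the last integral tends to $0$ with $\delta$. Since $\omega_\delta=1$ on $(\tau',T)$ for small $\delta$, the lemma follows.
\end{proof}

We now put this in the form in which it will be used twice. The quantities $n^k,\eta_i^k,R_i^k,F^k$ are formed from $(n_1^k,n_2^k,d^k)$.

\begin{lem}\label{sys}
Let $(n_1^k,n_2^k,d^k)$ be nonnegative and uniformly bounded, with $d^k=h+SF^k$ and
\[
\pt n_i^k=\mdiv J_i^k+R_i^k\ \text{ in }L^2(0,T;V^*),\qquad J_1^k+J_2^k=\nabla u^k,\qquad u^k=\beta_k(n^k),
\]
where $\beta_k$ is as in Lemma \ref{grad}. Suppose that for each $\tau\in(0,T)$ the $J_i^k$ are bounded in $L^2(\Omega\times(\tau,T))^N$ and the $u^k$ in $L^2(\tau,T;V)$. Then along a subsequence, for each $\tau\in(0,T)$:
\begin{enumerate}
\item[\textup{(a)}] $n_i^k\to n_i$ and $\eta_i^k\to\eta_i$ weak$^*$ in $L^\infty(\ot)$, $n_i^k\to n_i$ in $C([\tau,T];V^*)$, $u^k\wk u$ in $L^2(\tau,T;V)$, and $d^k\to d$ in $L^2(\ot)$ and a.e.;
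\item[\textup{(b)}] $n^k,R_i^k,F^k$ converge strongly in $L^2(0,T;V^*)$ to the functions $n,R_i,F$ formed from $(n_1,n_2,d)$, and $d=h+SF$;
\item[\textup{(c)}] $\nabla u^k\to\nabla u$ strongly and $\eta_i^k\nabla u^k\to\eta_i\nabla u$ weakly in $L^2(\Omega\times(\tau,T))^N$.
\end{enumerate}
\end{lem}

\begin{proof}
The embedding $L^2(\Omega)\subset V^*$ is compact, and $\pt n_i^k$ is bounded in $L^2(\tau,T;V^*)$. So (a) follows from weak compactness, the Arzel\`a--Ascoli theorem, the compactness of $S$, and a diagonal argument.

For a.e.\ $t$ we then have $n_i^k(t)\wk n_i(t)$ in $L^2(\Omega)$, while $d^k(t)\to d(t)$ boundedly a.e. The functions in (b) are linear in $(n_1^k,n_2^k)$, with coefficients continuous in $d^k$. At such a time they therefore converge weakly in $L^2(\Omega)$, hence strongly in $V^*$. Dominated convergence gives convergence in $L^2(0,T;V^*)$. Being bounded, $F^k$ also tends to $F$ weakly in $L^2(\ot)$, so $d=h+SF$.

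Part (c) is Lemma \ref{grad} on $(\tau/2,T)$, with $\rho_k=n^k$ and $f_k=R_1^k+R_2^k$.
\end{proof}

As in \cite{PX,LX}, approximate solutions are obtained by adding viscosity and truncating the coefficients. Set
\[
m=\|n_0\|_\infty+1,\qquad M=me^{gT}.
\]

\begin{lem}\label{app}
For each $\ep\in(0,1)$ there are $n_1,n_2\in L^2(0,T;V)\cap H^1(0,T;V^*)$ and $d=h+SF$ such that $n_i\ge0$, $n\le M$, $0\le d\le L$, and
\begin{equation}\label{visc}
\pt n_i=\mdiv(\ep\nabla n_i+n_i\nabla n^\gamma)+R_i,\qquad n_i(0)=n_{0i}.
\end{equation}
\end{lem}

\begin{proof}
Given $y\in L^2(\ot)^3$, let $\hat y$ be its pointwise projection onto $[0,M]^2\times[0,L]$. Let $\hat R_i,\hat F$ be the values of $R_i,F$ at $\hat y$, and let $A_i=\gamma\hat y_i(\hat y_1+\hat y_2)^{\gamma-1}$. Define $\mathbb M(y)=(n_1,n_2,d)$ by
\[
\pt n_i=\mdiv\big(\ep\nabla n_i+A_i\nabla(n_1+n_2)\big)+\hat R_i,\qquad n_i(0)=n_{0i},\qquad d=h+S\hat F .
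\]
This linear system is triangular: $n=n_1+n_2$ solves a scalar equation with coefficient $\ep+A_1+A_2$, after which $n_1$ solves a heat equation. It thus has a unique solution, with bounds independent of $y$, and the range of $\mathbb M$ is precompact in $L^2(\ot)^3$. If $y^k\to y$, the coefficients and sources converge boundedly in measure, so by uniqueness every limit point of $\mathbb M(y^k)$ equals $\mathbb M(y)$. Hence $\mathbb M$ is continuous, and Schauder's theorem provides a fixed point.

At the fixed point, $A_i=0$ and $\hat R_i\ge0$ on $\{n_i<0\}$. Also $\hat F\ge0$ on $\{d<0\}$ because $\psi(0)=0$, and $\hat F\le0$ on $\{d>L\}$ because $\psi(L)\ge a$. Testing with $\min\{n_i,0\}$, $\min\{d,0\}$ and $(d-L)^+$ gives $n_i\ge0$ and $0\le d\le L$. Now $\hat R_1+\hat R_2\le gn$, so $w=e^{-gt}n$ solves a diffusion equation with a nonpositive source. Testing it with $(w-m)^+$ gives $n\le M$. The projection is therefore inactive.
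\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $(n_1^\ep,n_2^\ep,d^\ep)$ be given by Lemma \ref{app}. In this proof $c$ is independent of $\ep$. With $u^\ep=\kappa(n^\ep)^{\gamma+1}+\ep n^\ep$, the fluxes in \eqref{visc} are
\begin{equation}\label{flux}
J_i^\ep=\ep\nabla n_i^\ep+\eta_i^\ep(\nabla u^\ep-\ep\nabla n^\ep),\qquad J_1^\ep+J_2^\ep=\nabla u^\ep .
\end{equation}
Test the sum of the two equations with $\log(n^\ep+\ep)$. The source contributes at most $c$, since $|R^\ep|\le cn^\ep$. As $(y+\ep)(y^{\gamma-1}+\ep)\le c(\gamma y^\gamma+\ep)$ on $[0,M]$, we obtain
\begin{equation}\label{ent}
\ioT\left((n^\ep)^{\gamma-1}+\ep\right)|\nabla n^\ep|^2dxdt\le c\ioT\frac{\gamma(n^\ep)^\gamma+\ep}{n^\ep+\ep}|\nabla n^\ep|^2dxdt\le c .
\end{equation}
Thus $(n^\ep)^{\frac{\gamma+1}2}$ and $u^\ep$ are bounded in $L^2(0,T;V)$, and $\ep\nabla n^\ep\to0$ in $L^2(\ot)^N$. Testing \eqref{visc} with $\ep n_i^\ep$ now gives
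\[
\|\ep\nabla n_i^\ep\|_{L^2(\ot)}^2\le c\ep+c\|\ep\nabla n_i^\ep\|_{L^2(\ot)} .
\]
So $\ep\nabla n_i^\ep$ is bounded in $L^2(\ot)^N$, and it tends weakly to $0$ because $\ep n_i^\ep\to0$ uniformly. Lemma \ref{sys} applies, and by \eqref{flux} the limit satisfies
\[
\pt n_i=\mdiv(\eta_i\nabla u)+R_i,\qquad d=h+SF .
\]
Since $n_i^\ep$ is bounded in $H^1(0,T;V^*)$, the first equation holds in $L^2(0,T;V^*)$ and $n_i(0)=n_{0i}$.

It remains to identify $\eta_i\nabla u$, which we do by the usual monotonicity argument. For $y,z\ge0$ we have $|y-z|^{\gamma+2}\le(y-z)(y^{\gamma+1}-z^{\gamma+1})$. Hence, by Lemma \ref{sys}(b) and weak$^*$ convergence,
\[
\kappa\ioT|n^\ep-n|^{\gamma+2}dxdt\le\int_0^T\langle n^\ep-n,u^\ep\rangle\,dt-\ioT(n^\ep-n)(\kappa n^{\gamma+1}+\ep n)\,dxdt\to0 .
\]
It follows that $u=\kappa n^{\gamma+1}$, that $n^{\frac{\gamma+1}2}\in L^2(0,T;V)$, and that the identity $n_i^\ep=\eta_i^\ep n^\ep$ passes to the limit. Therefore $\eta_i\nabla u=\eta_in\nabla n^\gamma=n_i\nabla n^\gamma$.
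\end{proof}

\section{The stiff pressure limit and proof of Theorem \ref{lim}}

From now on $c$ is independent of $\gamma$. We omit the superscript $(\gamma)$ until we pass to the limit.

\begin{lem}\label{bd}
The solutions in Theorem \ref{lim} satisfy $d\le L$, $n\le M$, and $\bar n(t)\le e^{gT}(\bar n_0+\theta_\gamma)$.
\end{lem}

\begin{proof}
Since $F\le0$ on $\{d>L\}$, testing \eqref{e3} with $(d-L)^+$ gives $d\le L$. Then $R\le gn$, and by \eqref{tot} the function $w=e^{-gt}n$ satisfies $\pt w-\kappa e^{-gt}\Delta v\le0$. Testing this with $1$ bounds the mean, and testing with $(w-m)^+$ gives $n\le M$. The last test function is admissible, and its gradient has a nonnegative product with $\nabla v$, because it is a nondecreasing function of $v$ that is Lipschitz uniformly in $t$.
\end{proof}

The energy inequality controls $\nabla v$ but not the mean of $v$. We recover the mean from the strict inequality $\bar n<1$, by a device familiar from the Cahn--Hilliard equation with constraints \cite{KNP}. We shall use two elementary inequalities for $v=n^{\gamma+1}$, $n\ge0$:
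\begin{equation}\label{elem}
(1-n)v\le\frac1{\gamma+2},\qquad n\le1+\frac{v}{\gamma+1}.
\end{equation}
In the first, the left side is largest at $n=\frac{\gamma+1}{\gamma+2}$. The second follows from Bernoulli's inequality.

\begin{proof}[Proof of \eqref{est}]
By Lemma \ref{bd} and \eqref{mass}, $1-\bar n(t)$ has a positive lower bound independent of $t$ and of large $\gamma$. By \eqref{elem} and the Poincar\'e inequality,
\[
(1-\bar n)\io v\,dx=\io(1-n)v\,dx+\io n(v-\bar v)\,dx\le c(1+\|\nabla v\|).
\]
With $P(t)=\io nv\,dx$, a second use of the Poincar\'e inequality gives
\begin{equation}\label{poin}
P+\|v\|\le c(1+\|\nabla v\|)\qquad\text{for a.e.\ }t.
\end{equation}
Testing \eqref{tot} with $v$ on $(s,T)$ yields
\[
\kappa\int_s^T\|\nabla v\|^2dt\le\frac{P(s)}{\gamma+2}+g\int_s^TP\,dt .
\]
Let $Y^2=\int_0^Tt\|\nabla v\|^2dt$, which is finite by (D1). Integrating in $s$ and using \eqref{poin} and $\kappa\ge\frac12$, we get
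\[
\frac12Y^2\le\frac1{\gamma+2}\int_0^TP\,dt+c(1+Y).
\]
Split the integral at $t_0=TM^{-\gamma-2}$. Before $t_0$ use $P\le|\Omega|M^{\gamma+2}$, and after $t_0$ use \eqref{poin} and the Cauchy--Schwarz inequality:
\[
\int_0^TP\,dt\le c+cY\sqrt{\log(T/t_0)}\le c+cY\sqrt{\gamma+2}.
\]
Hence $Y^2\le c(1+Y)$, so $Y\le c$. Together with \eqref{poin} this proves \eqref{est}.
\end{proof}

Under either hypothesis of part (ii), $v\sg$ is thus bounded in $L^2(\tau,T;V)$ for each $\tau\in(0,T)$.

\begin{proof}[Proof of \eqref{c1}--\eqref{graph}]
Apply Lemma \ref{sys} with $u=\kappa v\sg$ and $J_i=\eta_i\sg\nabla u$. Since $\kappa\to1$, it gives \eqref{c1}--\eqref{c5}, the equations \eqref{leq}, and $d\sinf=h+SF\sinf$. The limits are nonnegative, and the second inequality in \eqref{elem} gives $n\sinf\le1$. By \eqref{c1}, \eqref{c2} and the first inequality in \eqref{elem},
\[
\int_\tau^T\!\!\io(1-n\sinf)v\sinf dxdt=\lim_{\gamma\to\infty}\int_\tau^T\langle1-n\sg,v\sg\rangle\,dt\le0 .
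\]
The integrand on the left is nonnegative, so it vanishes a.e.
\end{proof}

The complementarity condition follows from \eqref{leq} and \eqref{graph} alone. The idea comes from the study of congested crowd motion \cite{MRS}; see also \cite[Section 2]{GKM} and the difference quotient arguments in \cite{LX,Da,HLP}.

\begin{proof}[Proof of \eqref{com}]
For a.e.\ $t\in(0,T)$ we have $v\sinf(t)\in V$, \eqref{graph} holds at time $t$, and the $V^*$-valued function $n\sinf$ is differentiable at $t$ with derivative $\Delta v\sinf(t)+R\sinf(t)$. Fix such a $t$ and a nonnegative $\vp\in C^1(\overline\Omega)$. For every $s\in(0,T)$,
\[
\langle n\sinf(s),\vp v\sinf(t)\rangle\le\io\vp v\sinf(t)\,dx,
\]
with equality at $s=t$. The derivative of the left side in $s$ therefore vanishes at $s=t$. That is,
\[
\io\left(-v\sinf\nabla v\sinf\cdot\nabla\vp-|\nabla v\sinf|^2\vp+R\sinf v\sinf\vp\right)dx=0\qquad\text{at time }t.
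\]
By linearity this holds for all $\vp\in C^1(\overline\Omega)$, and integration in $t$ gives \eqref{com}.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Fix $q\in(N+2,\infty)$. When $\po$ is $C^{1,1}$, the $L^q$ theory of the heat equation states that $S$ is bounded from $L^q(\ot)$ to $W^{2,1}_q(\ot)$ \cite[Chapter VII]{Li}. The norm of $z$ in the latter space controls H\"older norms of $z$ and $\nabla z$ on $\overline{\ot}$ \cite[Chapter II, Lemma 3.3]{LSU}. So $S$ is compact from $L^q(\ot)$ to $L^\infty(0,T;W^{1,\infty}(\Omega))$. The functions $F\sg$ are uniformly bounded, and by Lemma \ref{sys}(b) they tend to $F\sinf$ weakly in $L^q(\ot)$. Hence
\[
d\sg-h=SF\sg\to SF\sinf=d\sinf-h\qquad\text{strongly in }L^\infty(0,T;W^{1,\infty}(\Omega)).
\]
This proves (iii), and with it Theorem \ref{lim}.
\end{proof}

\end{document}
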